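\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cmll}
\usepackage{mathpartir}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Case}{\smallskip\noindent\textbf{Case}\ }
\newcommand{\wk}{\mathsf{w}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\Net}{\mathbf{Net}}
\newcommand{\PSPACE}{\textnormal{\textsf{PSPACE}}}
\newcommand{\rn}[1]{\textsf{(#1)}}

\title{Coherence for Classical Affine Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Affine logic is linear logic with weakening. In its classical form, cut
elimination is not confluent, and every model has to identify proofs that
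have no axiom in common. We determine exactly which proofs of the
multiplicative fragment are identified. A proof is represented by a partial
axiom linking that is acyclic and makes its sequent a tautology. Two proofs
are equal in all models if and only if one can pass between their linkings
by adding and removing links while keeping these two properties. This gives
an explicit construction of the free $*$-autonomous category with terminal
unit. It also shows that equality is \PSPACE-complete, even without units
and when each atom occurs just once with each sign. Classical affine logic
therefore has no tractable canonical proof nets, unless
$\mathsf P=\PSPACE$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two proofs are \emph{equal} when they denote the same morphism in every
model of their logic. A \emph{coherence theorem} describes this relation in
combinatorial terms~\cite{Lambek,KellyMacLane}. For multiplicative linear
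logic (MLL) without units, the description is provided by proof
nets~\cite{Girard,DanosRegnier}: a proof is determined by the way its axioms
link the atoms of its conclusion.

For example, the sequent $\vdash a^\perp\parr a^\perp,\ a\otimes a$ has two
linkings, and so two proofs up to equality. They denote the identity and the
symmetry of $a\otimes a$. Deciding equality amounts to comparing linkings.
This simplicity is lost when the units $1$ and $\bot$ are added. Heijltjes
and Houston~\cite{HH} showed that equality then becomes \PSPACE-complete.

\subsection*{From Linear to Affine Proofs}

Affine logic allows any formula to be introduced by weakening. Semantically,
a resource can be discarded in exactly one way, which means that the unit
$1$ is terminal. In the classical setting this has a well-known consequence,
observed by Lafont~\cite[Appendix~B]{GLT}. Take proofs $\sigma$ of
$\vdash\Gamma$ and $\tau$ of $\vdash\Delta$, weaken the first by $A$ and the
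second by $A^\perp$, and cut. The result reduces both to a weakening of
$\sigma$ and to a weakening of $\tau$. These two proofs of
$\vdash\Gamma,\Delta$ must therefore be equal, although they share no axiom.

In the presence of contraction, the argument goes on to identify all proofs
of a sequent. Without contraction it stops short of this, and the question
is where. The difficulty of giving a denotational account of classical
weakening was pointed out long ago~\cite{Types}, but we know of no
description of the resulting equality, nor of its complexity. The linear
results do not provide one. In particular, the hard instances of~\cite{HH}
are built from units alone, and all proofs of such a sequent become equal
once $1$ is terminal.

We settle both questions for the multiplicative fragment. We call a
\emph{net} a linking, possibly leaving some atoms unlinked, that has no
switching cycle and makes the sequent a classical tautology. A net may
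contain more links than a proof needs, and it may contain several
alternative proofs. Our results are the following.
\begin{itemize}
\item Two proofs are equal if and only if their nets are connected by a
  sequence of inclusions between nets (Theorem~\ref{thm:coherence}).
\item Nets can be recognised in polynomial time, by cancelling the unlinked
  atoms and propagating the cancellation (Proposition~\ref{prop:cancel}).
\item Equality is \PSPACE-complete. It is hard already for cut-free proofs
  of unit-free sequents in which every atom occurs once with each sign
  (Theorem~\ref{thm:pspace}). In MLL such a sequent has at most one proof.
\item Adding additives and exponentials identifies no further multiplicative
  proofs (Theorem~\ref{thm:conservative}).
\end{itemize}

Section~\ref{sec:example} illustrates nets on small sequents.
Section~\ref{sec:calculus} fixes the logic and its models, and
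Section~\ref{sec:nets} builds a model from nets. The main theorems are in
Section~\ref{sec:properties}, and Section~\ref{sec:related} compares them
with earlier work. The Sequentialisation Lemma is proved in the appendix.

\section{Affine Proofs by Example}\label{sec:example}

Lafont's identification is already visible in the sequent
$\vdash a,a^\perp,b,b^\perp$. One proof uses the axiom on $a$ and weakens
the rest, and another uses the axiom on $b$. The linking that has both links
is a net. It includes the linkings of the two proofs, so they are equal.

Not everything collapses. The sequent $\vdash a^\perp,a^\perp,a$ has two
proofs, the projections $a\otimes a\to a$. Their links compete for the same
occurrence of $a$, so no linking has both, and the empty linking is not a
net. The projections are therefore distinct.

Equality can require detours. Consider
\[
  \vdash a^\perp,\ a^\perp,\ a\parr a\parr a ,
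\]
call the two negative occurrences $1,2$, and call the positive ones $l,m,r$.
Every non-empty linking is a net. The proofs with links $1l$ and $2l$
conflict, but they are equal, since
\[
  \{1l\}\subset\{1l,2m\}\supset\{2m\}\subset\{2m,1r\}\supset\{1r\}
  \subset\{1r,2l\}\supset\{2l\}.
\]
If $a\parr a\parr a$ is replaced by $a\parr a$, the detour is no longer
available and the two proofs are distinct. In general, an alternative has to
be built from unused resources before the current one can be released.
Deciding whether this can be arranged is what makes equality hard.

Some links contribute nothing. In
$\vdash c,\ c^\perp,\ a\otimes b,\ b^\perp$, link the occurrences of $c$ and
those of $b$. As $a$ has no partner, we cancel it. This cancels
$a\otimes b$, then $b$, and then $b^\perp$. The link on $c$ survives, and it
is the proof that the net contains. Had that link been absent, nothing would
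have survived.

Finally, being a tautology is not enough. Blass's sequent~\cite{Blass}
\[
  \vdash (p\parr q)\otimes(r\parr s),\
         (p^\perp\parr r^\perp)\otimes(q^\perp\parr s^\perp)
\]
is a classical tautology with no affine proof. Its full linking has a
switching cycle through the links on $p$ and $s$.

\section{The Calculus of Affine Proofs}\label{sec:calculus}

This section presents the logic, its models, and the equations that weakening
brings with it.

\subsection*{Syntax}

Formulas are given by
\[
  A ::= a \mid a^\perp \mid 1 \mid \bot \mid A\otimes A \mid A\parr A ,
\]
where $a$ ranges over atoms. Negation is extended by the De Morgan laws, and
$a$, $a^\perp$ are the \emph{literals}. A sequent is a finite multiset of
formula occurrences. We regard it as a forest, with literals and units as
leaves, and speak of its nodes, roots, parents and children. The rules are in
Figure~\ref{fig:rules}. The unit $\bot$ is introduced by weakening.

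We write $\sigma\otimes\tau$, $\parr\sigma$ and $\cut(\sigma,\tau)$ for the
proofs built by the corresponding rules. We write $\wk_\Delta\sigma$ for
$\sigma$ weakened by all formulas of $\Delta$, and omit $\Delta$ when the
conclusion is clear.

\begin{figure}[t]
\begin{mathpar}
\inferrule*[right=\rn{Ax}]{ }{\vdash a,a^\perp}
\and
\inferrule*[right=\rn{One}]{ }{\vdash 1}
\and
\inferrule*[right=\rn{Weak}]{\vdash\Gamma}{\vdash\Gamma,A}
\and
\inferrule*[right=\rn{Par}]{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}
\\
\inferrule*[right=\rn{Tensor}]{\vdash\Gamma,A \\ \vdash B,\Delta}
  {\vdash\Gamma,A\otimes B,\Delta}
\and
\inferrule*[right=\rn{Cut}]{\vdash\Gamma,A \\ \vdash A^\perp,\Delta}
  {\vdash\Gamma,\Delta}
\end{mathpar}
\caption{Multiplicative Affine Logic}\label{fig:rules}
\end{figure}

\subsection*{Models}

A \emph{model} is a $*$-autonomous category~\cite{Barr} whose unit $1$ is
terminal, with an object chosen for each atom. Dually, $\bot$ is initial. A
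proof of $\vdash A_1,\dots,A_n$ denotes a morphism
$1\to A_1\parr\dots\parr A_n$, and we also write $\Gamma$ for the par of the
formulas of $\Gamma$. The linear rules are interpreted as usual. Weakening is
interpreted by $\Gamma\cong\Gamma\parr\bot$ followed by the unique morphism
$\bot\to A$.

For proofs of the same sequent, $\pi=\pi'$ means that they have the same
denotation in every model. Deciding this relation is the word problem for
$*$-autonomous categories with terminal unit.

\subsection*{Equations}

The permutations of independent rules of MLL, and its cut-elimination steps,
hold in every $*$-autonomous category~\cite{BCST,HH}. Weakening permutes with
independent rules in the same way as the $\bot$-rule of MLL, because it is
that rule followed by a morphism acting on the new formula alone. We use
these \emph{permutations} freely. The remaining equations are specific to
the affine setting.

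\begin{lem}[Weakening Equations]\label{lem:eq}
Let $\sigma$ be a proof of $\vdash\Gamma$.
\begin{enumerate}
\item $\parr(\wk_{A,B}\,\sigma)=\wk_{A\parr B}\,\sigma$.
\item $(\wk_A\sigma)\otimes\tau=\wk_{A\otimes B,\Delta}\,\sigma$ if $\tau$
  proves $\vdash B,\Delta$, and $\cut(\wk_A\sigma,\tau)=\wk_\Delta\sigma$ if
  $\tau$ proves $\vdash A^\perp,\Delta$.
\item $\wk_\Delta\sigma=\wk_\Gamma\tau$ if $\tau$ proves $\vdash\Delta$.
\end{enumerate}
The same holds with the two premises of the binary rules exchanged.
\end{lem}
\begin{proof}
In (1) and (2), each side is $\sigma\colon1\to\Gamma\parr\bot$ followed by
$\mathrm{id}_\Gamma\parr h$, for some morphism $h$ with domain $\bot$. Since
$\bot$ is initial, $h$ is the same on both sides.

For (3), the morphism $\bot\to\Delta$ factors as $\bot\to1$ followed by
$\tau$. Hence $\wk_\Delta\sigma=(\sigma\parr\tau)\circ m$ for some
$m\colon1\to1\parr1$, and likewise
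$\wk_\Gamma\tau=(\sigma\parr\tau)\circ m'$. The functor $1\parr-$ is
$\bot\multimap-$, a right adjoint. So $1\parr1$ is terminal and $m=m'$.
\end{proof}

\begin{lem}[Cut Elimination]\label{lem:cutelim}
Every proof is equal to a cut-free proof.
\end{lem}
\begin{proof}
Use the standard procedure for MLL. Its only new case is a cut formula
introduced by weakening, and Lemma~\ref{lem:eq}(2) removes such a cut.
\end{proof}

\section{Nets}\label{sec:nets}

We now define nets, show that they form a model, and explain how to recognise
them.

\subsection*{Linkings}

A \emph{link} is a pair of leaves $a$, $a^\perp$, each called the
\emph{partner} of the other. A \emph{linking} on $\Gamma$ is a set of
pairwise disjoint links. It need not cover all literals.

A \emph{switching graph} consists of the forest $\Gamma$ and the links, with
one of the two child edges of each $\parr$-node deleted. An \emph{assignment}
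gives a truth value to each occurrence of a literal, independently of the
other occurrences. It extends to all nodes by reading $1,\bot,\otimes,\parr$
as true, false, and, or. It is \emph{admissible} for a linking if every link
has at least one true end.

\begin{defi}[Net]
A linking is \emph{acyclic} if all its switching graphs are acyclic. It is
\emph{total} if every admissible assignment makes some root true. A
\emph{net} is an acyclic and total linking. We write $\approx$ for the
equivalence relation on the nets of a sequent generated by inclusion.
\end{defi}

Acyclicity is preserved when links are removed, and totality is preserved
when links are added. Thus a linking that lies between two nets is a net, and
$\approx$ is generated by steps that add or remove one link. The sequents
$\Gamma,A\parr B$ and $\Gamma,A,B$ have the same nets.

\subsection*{Composition}

Let $\lambda$ be a linking on $\Gamma,A$ and $\mu$ a linking on
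$A^\perp,\Delta$. Join each literal of $A$ to the corresponding literal of
$A^\perp$ by a \emph{cut edge}. The graph of links and cut edges is a disjoint
union of paths and cycles, along which the two kinds of edge alternate. The
linking $\lambda\mathbin;\mu$ on $\Gamma,\Delta$ links the two ends of every
non-trivial path that has both ends in $\Gamma,\Delta$. All other components
are discarded. Adding links leaves such complete paths intact, so composition
is monotone in both arguments.

Each proof $\pi$ has a linking $\ell(\pi)$, computable in polynomial time.
Rule \rn{Ax} creates a link and \rn{One} has the empty linking. Rules
\rn{Weak} and \rn{Par} keep the linking, \rn{Tensor} takes the union, and
\rn{Cut} composes.

\begin{lem}[Closure]\label{lem:closure}
Each rule, applied to nets, yields a net. In particular, $\ell(\pi)$ is a net
for every proof $\pi$.
\end{lem}
\begin{proof}
This is immediate for \rn{Ax}, \rn{One}, \rn{Weak} and \rn{Par}. Rule
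\rn{Tensor} joins two disjoint forests by one path, which creates no cycle.
If an admissible assignment falsifies all of $\Gamma,\Delta$, then it makes
$A$ and $B$ true, and hence $A\otimes B$. It remains to treat \rn{Cut}.

\emph{Acyclicity.} We follow Danos and Regnier~\cite{DanosRegnier}. Add to
$\Gamma,\Delta$ a root $A*A^\perp$, where $*$ counts as a tensor. The linking
$\lambda\cup\mu$ is acyclic, as just shown. Now replace a root
$(B\otimes C)*(B^\perp\parr C^\perp)$ by the two roots $B*B^\perp$ and
$C*C^\perp$. To see that this preserves acyclicity, fix a switching of the
other $\parr$-nodes, and let $F$ be the forest left after deleting the old
root and its two children. The two switchings of $B^\perp\parr C^\perp$ show
that $B,C,B^\perp$ lie in three different components of $F$, and that so do
$B,C,C^\perp$. Joining $B$ to $B^\perp$ and $C$ to $C^\perp$ therefore
creates no cycle.

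We repeat this step, deleting roots $1*\bot$, until every $*$ joins two
literals. These roots play the part of the cut edges. A switching cycle of
$\lambda\mathbin;\mu$ would give a switching cycle of this last structure, by
expanding each link into its path.

\emph{Totality.} Take an assignment on $\Gamma,\Delta$ that is admissible for
$\lambda\mathbin;\mu$. Direct each component of the graph of links and cut
edges consistently, as follows. A path with both ends in $\Gamma,\Delta$ is
directed towards a true end. A path with one end in $\Gamma,\Delta$ is
directed away from that end. The other components are directed arbitrarily.
Extend the assignment by making the source of each cut edge true and its
target false.

The target of every link is then true, since it is either the source of a cut
edge or the final end of a path of the first kind. So the assignment is
admissible for both $\lambda$ and $\mu$. Corresponding literals of $A$ and
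$A^\perp$ have opposite values, so one of $A$, $A^\perp$ is false. The
totality of $\lambda$, or of $\mu$, gives a true root in $\Gamma,\Delta$.
\end{proof}

\subsection*{The category of nets}

Let $\Net$ have formulas as objects. Its morphisms $A\to B$ are the
$\approx$-classes of nets on $A^\perp,B$.

\begin{prop}\label{prop:model}
$\Net$ is a model, and a proof $\pi$ denotes in it the class of $\ell(\pi)$.
\end{prop}
\begin{proof}
Sets and partial injections form a traced symmetric monoidal category under
disjoint union~\cite{AHS}. The Int construction turns it into a compact closed
category~\cite{JSV}. Its morphisms $(X^+,X^-)\to(Y^+,Y^-)$ are the partial
injections from $X^++Y^-$ to $X^-+Y^+$, composed by following paths. Send a
formula to its sets of positive and negative literal occurrences. A linking
on $A^\perp,B$ is then such a morphism, composition is as defined above, and
the tensor of two morphisms is the union of their linkings.

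Nets are closed under composition and tensor, by Lemma~\ref{lem:closure}. The
identities, the associativity, symmetry and unit isomorphisms, and their
inverses are linkings of proofs, so they are nets. A net $A\to B$ is also a
net $B^\perp\to A^\perp$. The nets $A\otimes B\to C^\perp$ and the nets
$A\to(B\otimes C)^\perp$ are both exactly the nets on
$A^\perp,B^\perp,C^\perp$. The required coherence and naturality equations
hold because they hold in the compact closed category. Formulas and nets
therefore form a $*$-autonomous category, in which the linear rules act on
linkings as in the definition of $\ell$.

All these operations are monotone for inclusion, so they pass to the quotient
by $\approx$. On the sequent $A^\perp,1$ the empty linking is a net, and every
net includes it. Hence $1$ is terminal in the quotient. The morphism
$\bot\to A$ is likewise the class of the empty linking, so weakening adds no
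link.
\end{proof}

\subsection*{Splitting}

A root $A\otimes B$ is \emph{splitting} for a linking if the sequent can be
written $\Gamma_1,A\otimes B,\Gamma_2$ with no link between $\Gamma_1,A$ and
$B,\Gamma_2$.

\begin{lem}[Splitting]\label{lem:split}
If a linking is acyclic, no root is a par, and some root is a tensor, then
some root is splitting.
\end{lem}
\begin{proof}
Fleury and Retor\'e~\cite{FleuryRetore} prove that an acyclic linking that
covers all the leaves of a unit-free sequent comes from a proof in MLL with
the mix rule. Replace each unlinked leaf, literal or unit, by a fresh atom,
and link it to a new dual root. This adds only pendant vertices, so their
theorem applies. Above the final mix rules of the resulting proof, some
subproof ends with a tensor rule on a root. That root is splitting.
\end{proof}

\subsection*{Cancellation}

Totality quantifies over exponentially many assignments. For acyclic linkings
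it can be decided by propagating weakenings, in the manner of garbage
collection in affine proof nets~\cite{AspertiRoversi}. We \emph{cancel} nodes
one at a time, each at most once, for as long as one of these rules applies.
\begin{center}
\begin{tabular}{ll}
\rn{C-Leaf} & Cancel $\bot$ or an unlinked literal.\\
\rn{C-Link} & Cancel a literal whose partner is cancelled.\\
\rn{C-Tensor} & Cancel a tensor with a cancelled child.\\
\rn{C-Par} & Cancel a par with two cancelled children.\\
\rn{C-Child} & Cancel a child of a cancelled node.
\end{tabular}
\end{center}
The nodes that are never cancelled \emph{survive}.

\begin{prop}\label{prop:cancel}
An acyclic linking is total if and only if some root survives. Whether a
linking is a net can be decided in polynomial time.
\end{prop}
\begin{proof}
Suppose that every root is cancelled. Say that a node \emph{fails} if it is
cancelled by a rule other than \rn{C-Child}. Make the failed literals false
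and the others true. Two partners cannot both fail, for each would have been
cancelled after the other. So the assignment is admissible. A child that is
cancelled before its parent has failed. By induction on the order of
cancellation, every failed node is therefore false. All roots fail, so the
linking is not total.

Conversely, suppose that some root survives and that an admissible assignment
falsifies every root. The parent and the partner of a survivor survive. A
surviving tensor has two surviving children, a surviving par has at least one,
and a surviving leaf is $1$ or a linked literal. We can thus define a function
$s$ from survivors to survivors:
\begin{itemize}
\item a true node is sent to its parent, which exists because roots are false;
\item a false tensor or par is sent to a false surviving child;
\item a false leaf is sent to its partner, which is true.
\end{itemize}
The function $s$ has a cycle. Inspection of the three clauses shows that
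$s(s(x))\neq x$, so this is a simple cycle of length at least three. To use
both child edges of a par, the cycle would have to enter it from a true child
and leave it as a false node, which is impossible. The cycle therefore lies in
a switching graph, contrary to acyclicity.

Cancellation takes polynomial time. To test acyclicity, repeatedly delete a
root that is a par or is splitting. No switching cycle passes through such a
root. By Lemma~\ref{lem:split}, the linking is acyclic exactly when this
process leaves only leaves.
\end{proof}

\section{Properties}\label{sec:properties}

We establish coherence first, and then derive from it the complexity of
equality and a conservativity result. A cut-free proof $\pi$ \emph{lies in} a
linking $\lambda$ if $\ell(\pi)\subseteq\lambda$.

\begin{lem}[Sequentialisation]\label{lem:seq}
Let $\lambda$ be an acyclic linking.
\begin{enumerate}
\item If $\lambda$ is total, then some cut-free proof lies in it.
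\item Any two cut-free proofs that lie in $\lambda$ are equal.
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:seq}.
\end{proof}

\begin{thm}[Coherence]\label{thm:coherence}
For proofs $\pi,\pi'$ of the same sequent, $\pi=\pi'$ if and only if
$\ell(\pi)\approx\ell(\pi')$. Every net is equivalent to the linking of a
cut-free proof.
\end{thm}
\begin{proof}
Equal proofs have the same denotation in $\Net$, so their linkings are
equivalent by Proposition~\ref{prop:model}.

For the converse, Lemma~\ref{lem:cutelim} and the direction just proved allow
us to assume that $\pi$ and $\pi'$ are cut-free. Take nets
$\ell(\pi)=\lambda_0,\dots,\lambda_n=\ell(\pi')$ in which consecutive members
are comparable by inclusion. By Lemma~\ref{lem:seq}(1) there are cut-free
proofs $\pi=\pi_0,\dots,\pi_n=\pi'$ with $\pi_i$ lying in $\lambda_i$. Both
$\pi_i$ and $\pi_{i+1}$ lie in the larger of $\lambda_i$ and $\lambda_{i+1}$,
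so they are equal by Lemma~\ref{lem:seq}(2).

The last claim is Lemma~\ref{lem:seq}(1).
\end{proof}

The morphisms of $\Net$ are thus exactly the proofs modulo equality. In other
words, $\Net$ is the free $*$-autonomous category with terminal unit on the
atoms. We also obtain a criterion in the style of Kelly and Mac~Lane, with no
restriction on the occurrences of units.

\begin{cor}\label{cor:km}
Suppose that each atom occurs at most once with each sign in $\Gamma$, and
that the linking of all dual pairs is acyclic. Then all proofs of
$\vdash\Gamma$ are equal.
\end{cor}
\begin{proof}
Every cut-free proof lies in that linking. Apply Lemmas~\ref{lem:cutelim}
and~\ref{lem:seq}(2).
\end{proof}

\subsection*{Complexity}

Without the acyclicity hypothesis, the sequents of Corollary~\ref{cor:km} are
as hard as any. To show this we use nondeterministic constraint logic.

A \emph{constraint graph} is a simple cubic graph with heavy and light edges.
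An \textsc{Or} vertex has three heavy edges, and an \textsc{And} vertex has one
heavy and two light edges. A \emph{partial orientation} gives each edge to at
most one of its endpoints. A vertex is \emph{satisfied} if it is given a heavy
edge or two light edges. A partial orientation is \emph{legal} if it satisfies
every vertex, and it is a \emph{configuration} if moreover every edge is given
to some endpoint. A \emph{move} reverses one edge of a configuration and
results in a configuration. Hearn and Demaine~\cite{HearnDemaine} prove that it
is \PSPACE-complete to decide whether two given configurations are connected by
moves.

\begin{thm}[Complexity]\label{thm:pspace}
Equality of proofs is \PSPACE-complete. It is \PSPACE-hard for cut-free proofs
of unit-free sequents in which every atom occurs exactly once with each sign.
\end{thm}
\begin{proof}
For the upper bound, compute the two nets and search nondeterministically for a
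path between them, changing one link at a time. By
Proposition~\ref{prop:cancel} this takes polynomial space, and Savitch's
theorem removes the nondeterminism.

For the lower bound, fix a constraint graph. For each edge $e$ and each
endpoint $v$ of $e$, take atoms $p_{e,v}$ and $q_{e,v}$. If $e$ has endpoints
$u$ and $v$, put
\[
  X_{e,v}=p_{e,v}\parr q_{e,v},
  \qquad
  Y_e=(p_{e,u}^\perp\parr p_{e,v}^\perp)\otimes
      (q_{e,u}^\perp\parr q_{e,v}^\perp).
\]
For a vertex $v$ with edges $e,f,g$, where $e$ is heavy, put
\[
  C_v=\begin{cases}
    X_{e,v}\parr(X_{f,v}\parr X_{g,v}) & \text{if $v$ is an \textsc{Or} vertex,}\\
    X_{e,v}\parr(X_{f,v}\otimes X_{g,v}) & \text{if $v$ is an \textsc{And} vertex.}
  \end{cases}
\]
Let $\Gamma$ consist of the formula $\bigotimes_vC_v$ and all the $Y_e$. Every
atom occurs once with each sign, so a linking is just a set of atoms. We say
that a linking $\lambda$ \emph{gives $e$ to $v$} if it contains both $p_{e,v}$
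and $q_{e,v}$. For a partial orientation $o$, let $\lambda_o$ consist of the
atoms $p_{e,v},q_{e,v}$ such that $o$ gives $e$ to $v$. We need three facts.

\smallskip
\emph{(a) An acyclic linking gives each edge to at most one endpoint.}
Otherwise it contains $p_{e,u}$ and $q_{e,v}$ with $u\neq v$. Join the negative
ends of these links through the root of $Y_e$, and their positive ends through
$\bigotimes_vC_v$. Both connecting paths turn at a tensor, so neither uses two
child edges of a par. This is a switching cycle.

\smallskip
\emph{(b) Every $\lambda_o$ is acyclic.}
A cycle must use a link, so it passes through some $Y_e$. It then uses both
links at $Y_e$, whose other ends are the two children of one formula $X_{e,v}$.
In a switching graph, one of these children is detached from its parent and has
degree one. So there is no cycle.

\smallskip
\emph{(c) A linking is total if and only if the edges that it gives satisfy
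every vertex.}
Suppose they do, and take an admissible assignment that falsifies every $Y_e$.
If $e$ is given to $v$, then $p_{e,v}^\perp$ or $q_{e,v}^\perp$ is false, so
$X_{e,v}$ is true. Hence every $C_v$ is true, and so is their tensor.

Now suppose that $v$ is not satisfied. Start with all positive literals true
and all negative literals false. For each edge $e$ at $v$ that is not given to
$v$, one of $p_{e,v},q_{e,v}$ is unlinked; say it is $p_{e,v}$, the other case
being symmetric. Make $p_{e,v}$ and $q_{e,v}$ false, and $q_{e,v}^\perp$ true.
The assignment remains admissible, the first conjunct of $Y_e$ remains false,
and $X_{e,v}$ becomes false. In the end $C_v$ and all the $Y_e$ are false, so
the linking is not total.

\smallskip
By (b) and (c), $\lambda_o$ is a net whenever $o$ is legal. We claim that two
configurations $c,c'$ are connected by moves if and only if
$\lambda_c\approx\lambda_{c'}$.

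Suppose that a move reverses $e$ and takes $c$ to $c'$. The partial orientation
$o$ obtained by giving $e$ to neither endpoint is legal, since each endpoint is
satisfied without $e$ in one of $c,c'$. Hence
$\lambda_c\supseteq\lambda_o\subseteq\lambda_{c'}$ is an equivalence of nets.

Conversely, by (a) and (c), every net $\lambda$ determines a legal partial
orientation $o(\lambda)$. All its completions are configurations, and they are
connected to each other by reversing the remaining edges one at a time. If
$\lambda\subseteq\mu$ are nets, then each completion of $o(\mu)$ is a completion
of $o(\lambda)$. So equivalent nets determine the same component of the graph of
moves. As $o(\lambda_c)=c$, the claim follows.

Finally, we build in polynomial time a cut-free proof $\pi_c$ that lies in
$\lambda_c$. If $c$ gives $e$ to $v$, then the axioms on $p_{e,v}$ and
$q_{e,v}$, two weakenings, three pars and one tensor prove
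$\vdash X_{e,v},Y_e$. For each vertex $v$, choose a heavy edge or two light
edges given to $v$, and derive $C_v$ together with the formulas $Y_e$ of the
chosen edges. No edge is chosen twice, so we can tensor these proofs and weaken
by the remaining $Y_e$. By Theorem~\ref{thm:coherence}, $\pi_c=\pi_{c'}$ if and
only if $c$ and $c'$ are connected by moves.
\end{proof}

\begin{cor}[No Canonical Nets]\label{cor:nonets}
Unless $\mathsf P=\PSPACE$, no polynomial-time function on cut-free unit-free
proofs of a given sequent takes the same value exactly on the equal proofs.
\end{cor}

\subsection*{Conservativity}

A \emph{full model} is a model with finite products and a linear exponential
comonad, so that it also interprets the additives and exponentials. One might
fear that the contraction available there revives Lafont's collapse. For
multiplicative proofs it does not.

\begin{thm}[Conservativity]\label{thm:conservative}
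There is a full model in which two multiplicative proofs have the same
denotation only if they are equal.
\end{thm}
\begin{proof}
It suffices to embed $\Net$ faithfully in a full model, preserving the
$*$-autonomous structure. Equip the presheaves on $\Net$ with Day convolution,
write $y$ for the Yoneda embedding, and let $\mathcal C$ consist of the
presheaves $F$ such that $F(\bot)$ is a singleton. This subcategory is defined
by orthogonality to $\emptyset\to y\bot$, so it is reflective. It contains the
representables, since $\bot$ is initial.

For $F\in\mathcal C$ we have $[yA,F](\bot)=F(A\otimes\bot)\cong F(\bot)$. Every
internal hom $[G,F]$ is a limit of presheaves $[yA,F]$, and so lies in
$\mathcal C$. By Day's reflection theorem~\cite{Day}, a reflective subcategory
closed under internal homs in this way is symmetric monoidal closed. Thus
$\mathcal C$ is complete, cocomplete and closed, and $y\colon\Net\to\mathcal C$
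is fully faithful and preserves tensors and internal homs. In $\mathcal C$ the
unit $y1$ is terminal and $y\bot$ is initial.

The Chu category $\mathcal D=\mathrm{Chu}(\mathcal C,y\bot)$ is
$*$-autonomous, complete and cocomplete, and $X\mapsto(X,[X,y\bot])$ embeds
$\mathcal C$ in it fully faithfully and monoidally~\cite{Barr}. The unit
$(y1,y\bot)$ pairs a terminal object with an initial one, so it is terminal.
The composite embedding sends $A$ to $(yA,y(A^\perp))$, and therefore preserves
duals as well. Lastly, copowers of the unit give a symmetric monoidal adjunction
between $\mathbf{Set}$ and $\mathcal D$. Such an adjunction induces a linear
exponential comonad~\cite{Benton}.
\end{proof}

\subsection*{Discussion}

The proof of Lemma~\ref{lem:seq} uses only permutations and the cut-free
equations of Lemma~\ref{lem:eq}. These equations therefore generate equality on
cut-free proofs, and Theorems~\ref{thm:coherence} and~\ref{thm:pspace} apply
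equally to this syntactic notion of proof equivalence.

Making the unit terminal changes the source of the difficulty. In MLL, the
axiom links of a proof are invariant, and equality is hard because of the places
at which $\bot$ can be attached. In affine logic those attachments carry no
information, and a sequent built from units has at most one proof. It is now the
axiom links that move.

\section{Related work and future plans}\label{sec:related}

Three lines of earlier work bear on our results: coherence for linear logic, the
proof theory of weakening, and the complexity of reconfiguration.

Coherence through linkings goes back to Kelly and
Mac~Lane~\cite{KellyMacLane}. The free $*$-autonomous category has been
described by Blute, Cockett, Seely and Trimble~\cite{BCST}, by Lamarche and
Stra{\ss}burger~\cite{LSfree}, and by Hughes~\cite{Hughes}. Each of these
descriptions is a quotient of nets by a rewiring of units. Our construction of
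$\Net$ inside a compact closed category of paths follows the method of Hughes,
with inclusion of partial linkings in the place of rewiring. Canonical nets for
the intuitionistic linear fragment are the subject of recent work by Acclavio,
Heijltjes and Hughes~\cite{AHH}.

Petri\'c~\cite{Petric} proves coherence for affine monoidal categories without
implication or negation. Nets for intuitionistic affine logic appear in the work
of Murawski and Ong~\cite{MurawskiOng} and of Asperti and
Roversi~\cite{AspertiRoversi}. Lafont's critical pair does not arise in those
calculi. Our totality condition is Blass's notion of binary
tautology~\cite{Blass}, which he showed to be strictly more generous than affine
provability. A truth-based criterion on linkings, with composition by paths, is
also used for classical logic by Lamarche and Stra{\ss}burger~\cite{LSnaming}.
F\"uhrmann and Pym~\cite{FuhrmannPym} avoid the collapse of classical proofs by
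treating cut reduction as an order. We also start from an order, but pass to its
connected components, and show that without contraction exactly the forced
identifications result. The combination of presheaves and the Chu construction
in Theorem~\ref{thm:conservative} is a known route to conservativity; see
Shulman~\cite{Shulman}.

The closest earlier result is that of Heijltjes and Houston~\cite{HH}. We take
from them the idea of viewing proof equivalence as reconfiguration, the choice
of constraint logic~\cite{HearnDemaine}, and the argument that hardness rules
out canonical nets. They also note that weakening on exponential formulas can
imitate the rewiring of $\bot$ in linear logic. Our encoding is different, as it
has to be in a logic where weakening erases and rewiring is trivial. Partial
orientations correspond to the asynchronous form of constraint logic studied by
Viglietta~\cite{Viglietta}.

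Theorem~\ref{thm:conservative} says nothing about proofs that themselves use
additives or exponentials, and we have not described their equality. A natural
next step is to extend nets to the additives. It would also be useful to find
classes of sequents, wider than that of Corollary~\ref{cor:km}, on which
equality is tractable.

\appendix
\section{Sequentialisation}\label{app:seq}

\subsection*{Notation for parts of a proof}

All proofs in this appendix are cut-free. Let $\pi$ prove $\vdash\Gamma$, and let
$\Delta$ consist of some of the formulas of $\Gamma$. We say that $\pi$
\emph{comes from} $\Delta$ if $\pi=\wk\sigma$ for a proof $\sigma$ of
$\vdash\Delta$ with $\ell(\sigma)\subseteq\ell(\pi)$. The \emph{active formulas}
of a rule are the children, in its premises, of the formula that it introduces.

We use the following consequence of Lemma~\ref{lem:eq}(1,2) repeatedly.
\begin{quote}
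\emph{Erasure.} If a premise of the last rule of $\pi$ comes from a part
$\Delta$ that contains no active formula, then $\pi$ comes from $\Delta$.
\end{quote}

\begin{lem}[Separation]\label{lem:sep}
If $\pi$ proves $\vdash\Delta_1,\Delta_2$ and has no link between $\Delta_1$ and
$\Delta_2$, then it comes from $\Delta_1$ or from $\Delta_2$.
\end{lem}
\begin{proof}
By induction on $\pi$. The conclusion of \rn{Ax} or \rn{One} lies within one
part. Otherwise, assume by symmetry that the last rule introduces a formula of
$\Delta_1$. Count its active formulas with $\Delta_1$, and apply the induction
hypothesis to each premise.

If some premise comes from its share of $\Delta_2$, then so does $\pi$, by
erasure. If not, each premise is a weakening of a proof of its share of
$\Delta_1$. Apply the last rule to these proofs and permute the weakenings below
it. This shows that $\pi$ comes from $\Delta_1$.
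\end{proof}

\begin{lem}[Decomposition]\label{lem:dec}
Let $\pi$ prove $\vdash\Gamma_1,A\otimes B,\Gamma_2$, with no link between
$\Gamma_1,A$ and $B,\Gamma_2$. Then $\pi$ comes from $\Gamma_1$, or it comes from
$\Gamma_2$, or it \emph{splits}: $\pi=\sigma\otimes\tau$ for proofs $\sigma$ of
$\vdash\Gamma_1,A$ and $\tau$ of $\vdash B,\Gamma_2$ whose linkings are included
in $\ell(\pi)$.
\end{lem}
\begin{proof}
By induction on $\pi$. Its last rule is neither \rn{Ax} nor \rn{One}.

\Case $A\otimes B$ is introduced by \rn{Weak}. Apply Lemma~\ref{lem:sep} to the
premise.

\Case $A\otimes B$ is introduced by \rn{Tensor}. Apply Lemma~\ref{lem:sep} to
both premises, counting $A$ with $\Gamma_1$ and $B$ with $\Gamma_2$. If the
premise with $A$ comes from its share of $\Gamma_2$, then $\pi$ comes from
$\Gamma_2$, by erasure. Symmetrically, if the premise with $B$ comes from its
share of $\Gamma_1$, then $\pi$ comes from $\Gamma_1$. In the remaining case, the
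premises come from a part of $\Gamma_1,A$ and from a part of $B,\Gamma_2$.
Permuting weakenings from one side of the tensor to the other shows that $\pi$
splits.

\Case The last rule introduces another formula, which by symmetry is in
$\Gamma_1$. Count the active formulas with $\Gamma_1$, and let $\pi_1$ be the
premise that contains $A\otimes B$.

If there is a second premise, apply Lemma~\ref{lem:sep} to it. If it comes from
its share of $\Gamma_2$, we are done by erasure. So we may assume that it is
$\wk\rho$, where $\rho$ proves its share of $\Gamma_1$.

Now apply the induction hypothesis to $\pi_1$. If $\pi_1$ comes from its share
of $\Gamma_2$, we conclude by erasure. If it is $\wk\sigma$ with $\sigma$ proving
its share of $\Gamma_1$, apply the last rule to $\sigma$, and to $\rho$ if
present. This shows that $\pi$ comes from $\Gamma_1$. If
$\pi_1=\sigma\otimes\tau$, then the active formulas of $\pi_1$ lie in the
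conclusion of $\sigma$. Permute the last rule into $\sigma$, and any weakenings
by formulas of $\Gamma_2$ into $\tau$. This shows that $\pi$ splits.
\end{proof}

\subsection*{Lemma~\ref{lem:seq} (Sequentialisation)}
\emph{Let $\lambda$ be an acyclic linking on $\Gamma$. If $\lambda$ is total,
then some proof lies in it. Any two proofs that lie in $\lambda$ are equal.}

\begin{proof}
By induction on the number of nodes of $\Gamma$. By Lemma~\ref{lem:split} there
are three cases. In the last one, each smaller sequent carries the links of
$\lambda$ that have both ends in it, and these form an acyclic linking.

\Case Every root is a leaf. If $\lambda$ is total, then $\Gamma$ contains a link
or an occurrence of $1$, since otherwise making every literal false would refute
totality. An instance of \rn{Ax} or \rn{One}, followed by weakenings, then lies
in $\lambda$.

Every proof of $\vdash\Gamma$ has this form. If two proofs lie in $\lambda$,
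their initial sequents are either the same or disjoint. The proofs are equal, by
permutations in the first case and by Lemma~\ref{lem:eq}(3) in the second.

\Case $\Gamma=\Gamma',A\parr B$. Every proof is equal to one that ends by
introducing $A\parr B$ with \rn{Par} and has the same linking. Indeed, if that
formula is introduced by \rn{Weak}, we first use Lemma~\ref{lem:eq}(1), and we
then permute the rule \rn{Par} to the end. Both claims follow from the induction
hypothesis for $\Gamma',A,B$.

\Case $\Gamma=\Gamma_1,A\otimes B,\Gamma_2$, where $A\otimes B$ is splitting.

Suppose that $\lambda$ is total. If its restrictions to $\Gamma_1,A$ and to
$B,\Gamma_2$ are both total, we tensor the proofs given by the induction
hypothesis. Otherwise, by symmetry, some admissible assignment falsifies every
root of $\Gamma_1,A$. Then the restriction of $\lambda$ to $\Gamma_2$ is total.
For if an admissible assignment falsified all of $\Gamma_2$, we could combine the
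two assignments and make every literal of $B$ true. The result would be
admissible for $\lambda$ and would falsify all of $\Gamma$. The induction
hypothesis thus gives a proof of $\vdash\Gamma_2$, which we weaken.

Now let $\pi$ and $\pi'$ lie in $\lambda$, and apply Lemma~\ref{lem:dec} to both.
Up to symmetry there are four possibilities.
\begin{itemize}
\item Both come from $\Gamma_1$. They are equal by the induction hypothesis for
  $\Gamma_1$.
\item Both split. They are equal by the induction hypotheses for $\Gamma_1,A$
  and for $B,\Gamma_2$.
\item One comes from $\Gamma_1$ and the other from $\Gamma_2$. They are equal by
  Lemma~\ref{lem:eq}(3), followed by a weakening by $A\otimes B$.
\item $\pi=\wk\rho$ with $\rho$ proving $\vdash\Gamma_1$, and
  $\pi'=\sigma\otimes\tau$ splits. The proofs $\sigma$ and $\wk_A\rho$ both lie
  in the restriction of $\lambda$ to $\Gamma_1,A$, so they are equal by the
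  induction hypothesis. By Lemma~\ref{lem:eq}(2),
  \[
    \pi'=\sigma\otimes\tau=(\wk_A\rho)\otimes\tau
        =\wk_{A\otimes B,\Gamma_2}\,\rho=\pi.\qedhere
  \]
\end{itemize}
\end{proof}

\end{document}
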